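\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notationlist}{Notation list}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Zint}{\mathbf Z}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\urad}{\mathrm R_u}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Hilbert's irreducibility theorem for random walks via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear algebraic group over a number field $K$, with
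$G/\urad(G)$ trivial or semisimple. Bary-Soroker and Garzoni proved that a
random walk on a finitely generated Zariski dense subgroup of $G(K)$ rarely
visits a thin set coming from ramified covers. Their proof uses the large
sieve, strong approximation and superstrong approximation. We give a proof
that needs none of these. It rests on an elementary determinant estimate and
on the Tits alternative, and it yields somewhat better bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hilbert's irreducibility theorem}
In geometric language, Hilbert's irreducibility theorem says that finitely
many nontrivial covers of an affine space cannot account for all its rational
points. The relevant notion is due to Serre \cite[\S~3.1]{serre}. Our
varieties are reduced.

\begin{definition*}
Let $V$ be an irreducible variety over a number field $K$. We call
$Z\subseteq V(K)$ \textbf{thin} when there are a closed subset
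$V_0\subsetneq V$, irreducible $K$-varieties $V_1,\ldots,V_t$, and dominant
morphisms $\pi_i\colon V_i\to V$ of finite degree at least $2$, such that
\begin{equation}\label{eq_thin}
Z\subseteq V_0(K)\cup\pi_1(V_1(K))\cup\cdots\cup\pi_t(V_t(K)).
\end{equation}
\end{definition*}

When $V$ is a connected linear algebraic group and the covers are ramified,
$Z$ contains no Zariski dense subgroup. This is due to Corvaja \cite{corvaja}
and Liu; see \cite[\S~1.1]{BG} for the history. Bary-Soroker and Garzoni
\cite{BG} made the statement quantitative by means of random walks. The aim of
this paper is to give a simpler proof of their main theorem.

\subsection{Random walks}
The following notation is in force throughout.

\begin{notationlist}\label{notation}
\leavevmode
\begin{itemize}
\item[$\diamond$] $G$ denotes a connected linear algebraic group over a number
field $K\subset\CC$. Its quotient by the unipotent radical $\urad(G)$ is
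assumed to be trivial or semisimple.
\item[$\diamond$] $A$ denotes a finite symmetric multiset in $G(K)$ which
contains $1$ and generates a Zariski dense subgroup $\Gamma$. The set of
products of $n$ elements of $A$ is $A^n$.
\item[$\diamond$] $\omega_n$ denotes the product of $n$ independent uniformly
random elements of $A$.
\item[$\diamond$] For $C>0$ and $n\geq1$ we put
\[
\Xi(C,n)=\begin{cases}
Ce^{-n/C}&\text{if $G$ is perfect, i.e., $G=[G,G]$,}\\
Cn^{-1/7}&\text{otherwise.}
\end{cases}
\]
\end{itemize}
\end{notationlist}

\begin{theorem}\label{t_main}
Let $Z\subseteq G(K)$ satisfy \eqref{eq_thin}, where every $V_i$ $(i\geq1)$ is
normal and every $\pi_i\colon V_i\to G$ is finite and ramified. Then there is
$C=C(K,G,A,Z)>0$ such that, for all $n\geq1$,
\[
\P(\omega_n\in Z)\leq\Xi(C,n).
\]
\end{theorem}

This contains \cite[Theorem~1.1]{BG}, where the bound is $e^{-n/C}$ for
semisimple $G$ and $Cn^{-1/(10\dim G)}$ otherwise. (The former has to be read
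for large $n$, since $Z$ may contain $A$; it is then equivalent to a bound
$Ce^{-n/C}$.) Thus exponential decay extends to all perfect groups, and the
polynomial rate no longer depends on $\dim G$. See Remark~\ref{r_constant} for
a comment on $C$. We do not treat the function field analogue in \cite{BG}.

\subsection{The method and earlier work}\label{sub_method}
The proof in \cite{BG} uses the group large sieve of Kowalski \cite{kowalski}
and Lubotzky--Meiri \cite{LM}. It needs the Lang--Weil and Chebotarev theorems
to see that $Z$ is small modulo primes, and strong approximation \cite{nori}
to see that $\Gamma$ is large modulo primes. Exponential decay comes from the
superstrong approximation theorem of Salehi Golsefidy and Varj\'u \cite{SGV}.
We use none of these results: we need no information on the finite quotients
of $\Gamma$.

Here is the idea, for $G$ semisimple and simply connected. The set $Z$ is
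essentially the set on which an algebraic function $z$ takes a value in $K$.
By Jensen's inequality, it suffices to bound the probability that
$x_1y,\ldots,x_ky$ all lie in $Z$, where $x_1,\ldots,x_k,y$ are independent
walks of length $n/2$. Fix the $x_i$. If $k$ is large, a determinant estimate
shows that the vectors $(z(x_1y),\ldots,z(x_ky))\in K^k$ lie on
$O(e^{\epsilon n})$ hyperplanes. The functions $y\mapsto z(x_iy)$ typically
ramify along different divisors, so they are linearly independent. Hence each
hyperplane confines $y$ to a hypersurface. Finally, the walk escapes from
hypersurfaces at an exponential rate that does not depend on their degree, and
this beats the factor $e^{\epsilon n}$.

This combination appears to be new, but its ingredients have a history.
Lemma~\ref{l_det} is a simple form of the determinant method of
Bombieri--Pila \cite{BP}, in the $p$-adic version of Heath-Brown \cite{HB};
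see \cite{CD} for its use in the classical Hilbert theorem. Intersecting
translates of a thin set is a device used in \cite{BGP}, and inequality
\eqref{eq_jensen} is decoupling, as in \cite{CTV}. For semisimple groups,
Lemma~\ref{l_escape} is known in a much more uniform form, due to Becker and
Breuillard \cite[Theorems~1.1 and~1.3]{BB}, who also survey its precursors.
Our short proof adapts an argument of Dani \cite{dani} on invariant means. The
entropy argument in Lemma~\ref{l_unipotent} comes from \cite{EK,BDKY}, and
Lemma~\ref{l_cosets} is in the spirit of the fibration theorem of \cite{BFP}.
The reduction in \S~\ref{sec_general} is that of \cite[\S~3]{BG}.

All these steps are proved below. Apart from textbook material, we quote four
classical facts.
\begin{itemize}
\item[(F1)] (Tits alternative \cite{tits}.) A subgroup of
$\mathrm{GL}_N(\CC)$ is virtually solvable or contains a non-abelian free
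group.
\item[(F2)] (B\'ezout's inequality \cite[Theorem~1]{heintz}.) Define the
degree of a closed subset of $\CC^m$ as the sum of the degrees of its
irreducible components. Then $\deg(W\cap W')\leq\deg W\cdot\deg W'$.
\item[(F3)] (\cite[4.5.9 and 9.7.7]{EGA}.) If $V\to U$ is a dominant morphism
of irreducible $K$-varieties and $K(U)$ is algebraically closed in $K(V)$, the
fibres over a dense open subset of $U$ are geometrically irreducible.
\item[(F4)] (Purity \cite[X.3.1]{SGA}.) If $Q$ is a smooth, irreducible,
simply connected complex variety, every nontrivial finite extension of
$\CC(Q)$ is ramified over some prime divisor of $Q$.
\end{itemize}

\section{Simply connected groups: Determinant method}\label{sec_sc}

In this section we prove the following case of Theorem~\ref{t_main}, in which
no ramification hypothesis is needed.

\begin{theorem}\label{t_sc}
If $G(\CC)$ is simply connected and $Z\subseteq G(K)$ is thin, then
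$\P(\omega_n\in Z)\leq\Xi(C,n)$ for some $C>0$ and all $n\geq1$.
\end{theorem}

We identify closed subsets of $G_\CC$ with their complex points. For
$\alpha\in K$, we write $\|\alpha\|$ for the largest absolute value of a
conjugate of $\alpha$. Implied constants never depend on $n$, and we may
assume $n\geq2$.

\subsection{Restriction to cosets}
Let $H$ be a closed connected normal $K$-subgroup of $G$, and let
$q\colon G\to U=G/H$ be the quotient map. (For perfect $G$ we will take
$H=G$.)

\begin{definition}\label{d_basic}
A subset of $G(K)$ is \emph{$H$-basic} if it has one of the following forms.
\begin{itemize}
\item[(I)] $\{g: f(g)=0\text{ and }f|_{gH}\neq0\}$, where $f\in K[G]$.
\item[(II)] $\{g: F(g,T)\text{ has a simple root in $K$, and $F|_{gH}$ is
irreducible over }\CC(gH)\}$, where $F\in K[G][T]$ is monic of degree at least
$2$.
\end{itemize}
\end{definition}

For each $g$ in a set of type (II), we choose a simple root $z(g)\in K$. Once
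$G$ is embedded in $\mathrm{SL}_N$, we regard $F$ as a polynomial in $T$ and
the matrix entries, monic in $T$. After rescaling $T$, its coefficients lie in
the ring of integers $\OK$. We write $\Delta$ for the discriminant of $F$ with
respect to $T$.

\begin{lemma}\label{l_cosets}
Every thin subset of $G(K)$ is covered by finitely many $H$-basic sets and the
preimage of a thin subset of $U(K)$.
\end{lemma}

\begin{proof}
If $0\neq f\in K[G]$, the cosets on which $f$ vanishes identically lie over a
proper closed subset of $U$, and the remaining zeros of $f$ in $G(K)$ form a
set of type (I). This settles proper closed subsets of $G$.

Now consider $\pi(V(K))$, with $\pi\colon V\to G$ as in \eqref{eq_thin}. A
proper closed subset of $V$ has non-dense image, so by the first case we may
replace $V$ by a variety birational to it over $G$. Suppose that $K(U)$ is not
algebraically closed in $K(V)$. After shrinking $V$, the map $q\circ\pi$ then
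factors through a dominant morphism $U'\to U$ of finite degree at least $2$,
with $U'$ irreducible, so $q(\pi(V(K)))$ is thin.

Otherwise, use a primitive element to write
$V=\{(g,T):F(g,T)=0,\ \Delta(g)\neq0\}$ with $F\in K[G][T]$ monic. By (F3),
$F|_{gH}$ is irreducible over $\CC(gH)$ whenever $q(g)$ lies in a certain
dense open subset of $U$. The points of $\pi(V(K))$ above this subset belong
to a set of type (II).
\end{proof}

\subsection{A determinant lemma}
For $d\geq1$ and $k\geq2$, let $\nu=\nu(d,k)$ be the least possible sum of the
degrees of $k$ distinct monomials in $d$ variables. Thus
$\nu(1,k)=k(k-1)/2$. For fixed $d$ we have $k/\nu\to0$ as $k\to\infty$, since
there are finitely many monomials of each degree.

\begin{lemma}\label{l_det}
Let $Y\subset\Zint^d$ be finite and let $B\geq3$. For $i=1,\ldots,k$, let
$F_i,f_i\in\OK[X_1,\ldots,X_d,T]$, let $z_i\colon Y\to\OK$ be a function, and
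put $v_i(y)=f_i(y,z_i(y))$. Assume that $\prod_i\max_Y\|v_i\|\leq B$, and that
\[
F_i(y,z_i(y))=0,\qquad 0<\|\partial_TF_i(y,z_i(y))\|\leq B
\qquad\text{for all $i$ and all $y\in Y$.}
\]
Then the vectors $v(y)=(v_1(y),\ldots,v_k(y))$ lie on at most
$B^{d/\nu}(\log B)^{O(1)}$ linear hyperplanes of $K^k$. The implied constant
depends only on $K$, $d$, $k$.
\end{lemma}

\begin{proof}
For $y\in Y$, the norm of $\prod_i\partial_TF_i(y,z_i(y))$ is a nonzero integer
of size $B^{O(1)}$. By Chebyshev's bound $\sum_{p\leq x}\log p\gg x$, we can
choose a prime $p\ll\log B$ not dividing it. Let $\ell$ be the least power of
$p$ with $\ell^\nu>k!\,B$, so that $\ell\ll pB^{1/\nu}$. Sort the points $y$
into classes according to
\[
p,\qquad y\bmod\ell,\qquad z_1(y),\ldots,z_k(y)\bmod p\OK.
\]
There are at most
$\sum_p\ell^dp^{k[K:\Q]}\leq B^{d/\nu}(\log B)^{O(1)}$ classes. It suffices to
show that $\delta=\det(v_i(y_j))$ vanishes whenever $y_1,\ldots,y_k$ lie in
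one class.

Let $R=\OK\otimes\Zint_p$. Each $\partial_TF_i(y_j,z_i(y_j))$ is a unit of
$R$. By the formal implicit function theorem, there is
$\psi_i\in R[[X_1,\ldots,X_d]]$ with $\psi_i(0)=z_i(y_1)$ and
$F_i(y_1+X,\psi_i(X))=0$. Put $u_j=y_j-y_1\in\ell\Zint^d$. Then $\psi_i(u_j)$
and $z_i(y_j)$ are roots of $F_i(y_j,T)$ that agree modulo $p$, so they are
equal by the uniqueness in Hensel's lemma. Hence $v_i(y_j)=\phi_i(u_j)$, where
$\phi_i=f_i(y_1+X,\psi_i(X))\in R[[X_1,\ldots,X_d]]$.

Expanding each $\phi_i$ into monomials, we write $\delta$ as a convergent
$R$-linear combination of the determinants $\det(u_j^{\alpha_i})$, for
multi-indices $\alpha_1,\ldots,\alpha_k$. Such a determinant vanishes if two of
the $\alpha_i$ agree, and otherwise is divisible by $\ell^\nu$. So
$\delta/\ell^\nu\in\OK$. On the other hand, $\|\delta\|\leq k!\,B<\ell^\nu$.
An algebraic integer whose conjugates all have absolute value less than $1$ is
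zero, so $\delta=0$.
\end{proof}

\subsection{Unipotent groups}\label{sub_unipotent}
Suppose that $G$ is unipotent, and embed it in the upper unitriangular
matrices. After conjugating by a diagonal matrix, the elements of $A$ have
entries in $\OK$. Expand a product $(1+u_1)\cdots(1+u_n)$ of elements of $A$.
Only the terms with boundedly many factors $u_i$ survive, so
\begin{equation}\label{eq_growth}
\|g_{ij}\|\leq n^{O(1)}\quad\text{for $g\in A^n$},
\qquad\text{and hence}\qquad |A^n|\leq n^{O(1)}.
\end{equation}
If $G\neq1$, the nilpotent group $\Gamma$ has a central element $c\neq1$. By
density, the elements $c^t=\exp(t\log c)$ form a central $K$-subgroup
$H\cong\mathbb G_a$ of $G$. Replacing $c$ by a power, we may assume that $c^t$
has entries in $\OK[t]$.

\begin{lemma}\label{l_unipotent}
For this $H$, every $H$-basic set $S$ satisfies
$\P(\omega_n\in S)\ll n^{-1/7}$.
\end{lemma}

\begin{proof}
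Put $L=\lfloor n^{1/3}\rfloor$ and $\epsilon=1/42$. We proceed in two steps.

(i) \emph{Uniformly in $g\in A^n$, the set
$Y=\{t\in\Zint:1\leq t\leq L,\ c^tg\in S\}$ has $O(L^{1/2}n^\epsilon)$
elements.}

Assume $Y\neq\varnothing$. For type (I), $Y$ consists of roots of the nonzero
polynomial $f(c^tg)$, so $|Y|\ll1$. For type (II), the polynomial
$F_g=F(c^tg,T)\in\OK[t,T]$ is irreducible over $\CC(t)$. By
\eqref{eq_growth}, for $t\in Y$ both $z=z(c^tg)\in\OK$ and
$\partial_TF_g(t,z)$ have $\|\cdot\|\leq n^{C_0}$, for a constant $C_0\geq2$.
Apply Lemma~\ref{l_det} with $d=1$, $k=2m$, all $F_i=F_g$, and
\[
v(t)=(1,t,\ldots,t^{m-1},z,tz,\ldots,t^{m-1}z),\qquad B=L^{m(m-1)}n^{C_0m}.
\]
Here $\nu=m(2m-1)$, so $B^{1/\nu}\leq L^{1/2}n^{C_0/m}$. Fixing
$m>C_0/\epsilon$, we obtain $O(L^{1/2}n^\epsilon)$ hyperplanes. Each one is an
equation $a(t)+b(t)z=0$, where $a,b\in K[t]$ have degree less than $m$ and are
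not both zero. Its solutions are roots of $\prod_\zeta(a+b\zeta)\in K[t]$,
where $\zeta$ runs over the roots of $F_g$ in an algebraic closure of
$\CC(t)$. This polynomial has bounded degree, and it is nonzero because no
$\zeta$ lies in $\CC(t)$. This proves (i).

(ii) \emph{The law $\mu_n$ of $\omega_n$ satisfies
$\|a\mu_n-\mu_n\|_1\ll\sqrt{(\log n)/n}$ for all $a\in A$.}

Let $h_j$ be the Shannon entropy of $\mu_j$. As $h_n\leq\log|A^n|\ll\log n$,
there is $j<n$ with $h_{j+1}-h_j\ll(\log n)/n$. Since $\mu_{j+1}$ is the
average of the translates $a\mu_j$, Pinsker's inequality for the relative
entropy $D_{\mathrm{KL}}$ gives
\[
h_{j+1}-h_j=\frac1{|A|}\sum_{a\in A}D_{\mathrm{KL}}(a\mu_j\,\|\,\mu_{j+1})
\geq\frac1{2|A|}\sum_{a\in A}\|a\mu_j-\mu_{j+1}\|_1^2.
\]
As $1\in A$, it follows that $\|a\mu_j-\mu_j\|_1\ll\sqrt{(\log n)/n}$.
Convolving on the right with $\mu_{n-j}$ proves (ii).

For $1\leq t\leq L$, the element $c^t$ is a product of $O(L)$ elements of $A$.
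Using (ii) and then (i),
\[
\P(\omega_n\in S)=\frac1L\sum_{t=1}^L\P(c^t\omega_n\in S)
+O\Big(L\sqrt{\tfrac{\log n}n}\Big)\ll n^{-1/6+\epsilon}=n^{-1/7}.\qedhere
\]
\end{proof}

\subsection{Non-unipotent groups}\label{sub_perfect}
Suppose now that $G$ is not unipotent and that $G(\CC)$ is simply connected.
Let $H$ be the last term of the derived series of $G$. The solvable group
$G/H$ is unipotent, because $G/\urad(G)$ is perfect. In particular, $H\neq1$.
Moreover, $H(\CC)$ is simply connected, since it is the fibre of the bundle
$G(\CC)\to(G/H)(\CC)$, whose base is contractible.

We embed $G\subseteq\mathrm{SL}_N\subset\mathbb A^{N^2}$ over $K$, so that
translations are linear and preserve degrees. Let $x_1,x_2,\ldots$ be
distributed as $\omega_{\lceil n/2\rceil}$ and $y$ as
$\omega_{\lfloor n/2\rfloor}$, all independent. Conditioning on $y$ and
applying Jensen's inequality, we get, for every $S\subseteq G$ and $k\geq1$,
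\begin{equation}\label{eq_jensen}
\P(\omega_n\in S)^k\leq\P(x_1y,\ldots,x_ky\in S).
\end{equation}

\begin{lemma}\label{l_escape}
There is $\eta>0$ such that, for all nonempty closed $W,W'\subseteq G$ of
dimension less than $\dim H$ and all $n\geq 0$,
\begin{enumerate}
\item[(a)] $\P(\omega_nW=W')\leq e^{-\eta n}$;
\item[(b)] $\P(\omega_n\in W)\ll e^{-\eta n}$, where the implied constant
depends on $W$ only through $\deg W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{mean} on a set is a finitely additive probability measure defined on
all its subsets. We claim that there is no $\Gamma$-invariant mean on a
$G(\CC)$-set $\Omega$ whose stabilizers $G_w$ are closed and of dimension less
than $\dim H$.

Take a counterexample $(\Omega,m)$ with $\max_w\dim G_w$ as small as possible.
The formula $S\mapsto\int m(\{w':(w,w')\in S\})\,dm(w)$ defines a
$\Gamma$-invariant mean on $\Omega\times\Omega$. The pairs whose stabilizers
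$G_w,G_{w'}$ have different identity components form a $G(\CC)$-set with
stabilizers of smaller maximal dimension. By minimality, this set has mass
zero. Therefore, for some closed connected subgroup $J$, the set
$\Omega_J=\{w:G_w^\circ=J\}$ has mass greater than $1/2$. It then meets each
translate $\gamma\Omega_J=\Omega_{\gamma J\gamma^{-1}}$, $\gamma\in\Gamma$. So
$\Gamma$ normalizes $J$, and by density $J$ is normal in $G$.

As $\dim J<\dim H$, the connected group $G/J$ is not solvable. The image of
$\Gamma$ in it is dense, hence not virtually solvable, and by (F1) it contains
a non-abelian free group. This group acts on $\Omega_J$ with finite, hence
trivial, stabilizers. But a free action of a non-abelian free group has no
invariant mean. The claim follows.

(a) Let $\Omega$ consist of all nonempty closed subsets of $G$ of dimension
less than $\dim H$, with $G(\CC)$ acting by left translation. The claim
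applies, since $\dim G_W\leq\dim W$. The operator $M=|A|^{-1}\sum_{a\in A}a$
on $\ell^2(\Omega)$ is self-adjoint, and $-1$ is not in its spectrum because
$1\in A$. If $1$ were in the spectrum, there would be unit vectors $\xi_j$
with $\|a\xi_j-\xi_j\|_2\to0$ for all $a\in A$, and a weak-$*$ limit point of
the measures $|\xi_j|^2$ would be an invariant mean. So $\|M\|\leq\rho$ for
some $0<\rho<1$, and
$\P(\omega_nW=W')=\langle M^n\delta_W,\delta_{W'}\rangle\leq\rho^n$.

(b) We show by induction on $r=\dim W$ that
$\P(\omega_n\in W)\ll_{\deg W}\rho^{n/4^r}$. We may assume that $W$ is
irreducible. The case $r=0$ follows from (a), applied to $\{1\}$ and $W$. Let
$r\geq1$. By (a), $x_1^{-1}W=x_2^{-1}W$ with probability at most $\rho^{n/2}$.
Otherwise, $x_1^{-1}W\cap x_2^{-1}W$ has dimension less than $r$, and degree
at most $(\deg W)^2$ by (F2). So \eqref{eq_jensen} and induction give
\[
\P(\omega_n\in W)^2\leq\P(y\in x_1^{-1}W\cap x_2^{-1}W)
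\ll_{\deg W}\rho^{n/2}+\rho^{n/(2\cdot4^{r-1})}\ll\rho^{2n/4^r}.
\]
The lemma follows with $\eta=4^{-\dim H}\log(1/\rho)$.
\end{proof}

\begin{lemma}\label{l_perfect}
For this $H$, every $H$-basic set $S$ satisfies
$\P(\omega_n\in S)\leq Ce^{-n/C}$ for some $C>0$.
\end{lemma}

\begin{proof}
By \eqref{eq_growth} applied to $G/H$, the set $A^n$ meets only $n^{O(1)}$
cosets of $H$. So it suffices to bound $\P(\omega_n\in S\cap Q)$
exponentially, uniformly over the cosets $Q$ that meet $S$. For type (I), this
follows from Lemma~\ref{l_escape}(b) and (F2). Let $S$ be of type (II).

Let $D_1,\ldots,D_s$ be the irreducible components of the hypersurface
$\{\Delta=0\}$ of $Q$; by (F2), $s\ll1$. The field extension of $\CC(Q)$
defined by $F|_Q$ is unramified over all other prime divisors. By (F4), it is
ramified over one of these, say $D_1$.

Let $k$ be a constant, to be chosen in step (i). Call $(x_1,\ldots,x_k)$
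\emph{good} if $x_i^{-1}D_1\neq x_j^{-1}D_l$ for all $i\neq j$ and all $l$. By
Lemma~\ref{l_escape}(a), this fails with probability at most
$k^2se^{-\eta n/2}$. Fix a good tuple of elements of $A^{\lceil n/2\rceil}$,
and put
\[
Y=\{y\in A^{\lfloor n/2\rfloor}:x_1y,\ldots,x_ky\in S\cap Q\},\qquad
v(y)=(z(x_1y),\ldots,z(x_ky)).
\]
We will show that $\P(y\in Y)\ll e^{-\eta n/4}$, uniformly in $Q$ and in the
tuple. We may assume $Y\neq\varnothing$. Then the coset $Q'=x_i^{-1}Q$ does
not depend on $i$, and contains $Y$.

(i) \emph{If $k$ is large enough, the vectors $v(y)$, $y\in Y$, lie on
$O(e^{\eta n/4})$ linear hyperplanes.}

We clear denominators. Take an integer $b\geq1$ with
$bA\subset\mathrm M_N(\OK)$, and identify $\mathrm M_N(\OK)$ with $\Zint^d$,
where $d=N^2[K:\Q]$. Then $b^nY\subset\Zint^d$. Let $u=b^{2n\deg F}$, where
$\deg F$ is the total degree. The polynomial
\[
F_i(X,T)=u^{\deg_TF}\,F(b^{-n}x_iX,\,T/u)
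\]
is monic in $T$ and has coefficients in $\OK$. At $X=b^ny$ it has the simple
root $uz(x_iy)\in\OK$. The entries of $x_iy\in A^n$ have
$\|\cdot\|\leq e^{O(n)}$. Hence this root, and the value of $\partial_TF_i$ at
it, have $\|\cdot\|\leq e^{C_0n}$, where $C_0\geq2$ depends only on $A$ and
$F$. Lemma~\ref{l_det}, with $f_i=T$ and $B=e^{C_0kn}$, yields at most
$e^{C_0dkn/\nu}n^{O_k(1)}$ hyperplanes. We choose $k$ so that
$C_0dk/\nu<\eta/4$.

(ii) \emph{For every nonzero $\lambda\in K^k$, the probability that $y\in Y$
and $\lambda\cdot v(y)=0$ is $O(e^{-\eta n/2})$.}

Regard $y$ as a variable point of $Q'$. For each $i$, let $\zeta_i$ be any
root of $F(x_iy,T)$ in an algebraic closure of $\CC(Q')$. The field
$\CC(Q')(\zeta_i)$ is ramified over $x_i^{-1}D_1$. As the tuple is good, the
fields $\CC(Q')(\zeta_j)$ with $j\neq i$ are unramified over this divisor, and
so is their compositum. Thus $\zeta_i$ is not in that compositum. It follows
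that $\zeta_1,\ldots,\zeta_k$ are linearly independent over $\CC$, so
\[
\Phi=\prod_{(\zeta_1,\ldots,\zeta_k)}
(\lambda_1\zeta_1+\cdots+\lambda_k\zeta_k)\neq0,
\]
the product being over all choices of roots. By symmetry, $\Phi$ is a
polynomial in the coefficients of the $F(x_iy,T)$. Hence it is a polynomial in
$y$, of degree bounded in terms of $k$ and $F$. It vanishes at every $y\in Y$
with $\lambda\cdot v(y)=0$. Its zero set in $Q'$ has dimension less than
$\dim H$ and, by (F2), bounded degree. Now (ii) follows from
Lemma~\ref{l_escape}(b).

Together, (i) and (ii) give $\P(y\in Y)\ll e^{-\eta n/4}$. By
\eqref{eq_jensen},
\[
\P(\omega_n\in S\cap Q)^k\ll e^{-\eta n/2}+e^{-\eta n/4},
\]
and neither $k$ nor the implied constant depends on $n$ or $Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{t_sc}}
We use induction on $\dim G$. If $G=1$, every thin set is empty. Otherwise,
choose $H$ as in \S~\ref{sub_unipotent} or \S~\ref{sub_perfect}, according to
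whether $G$ is unipotent or not. By Lemma~\ref{l_cosets}, $Z$ is covered by
finitely many $H$-basic sets and by $q^{-1}(Z')$, with $Z'$ thin in
$(G/H)(K)$. Lemmas~\ref{l_unipotent} and~\ref{l_perfect} give the required
bound for the basic sets. If $G$ is perfect, then $H=G$ and $Z'$ is empty. In
general, $G/H$ is unipotent, hence simply connected, and has smaller
dimension. The induction hypothesis for the multiset $q(A)$ gives
$\P(q(\omega_n)\in Z')\ll n^{-1/7}$. \qed

\section{General case: The universal cover}\label{sec_general}

In this section we deduce Theorem~\ref{t_main} from Theorem~\ref{t_sc},
following \cite[\S~3]{BG}.

\begin{proof}[Proof of Theorem~\ref{t_main}]
Take a Levi decomposition $G=\urad(G)\rtimes M$, and let
$\wt G=\urad(G)\rtimes\wt M$, where $\wt M$ is the simply connected cover of
$M$. Then $\wt G(\CC)$ is simply connected, the natural map
$p\colon\wt G\to G$ is finite \'etale, and $\wt G$ is perfect if $G$ is. The
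multiset $\wt A=p^{-1}(A)$ lies in $\wt G(E)$ for some number field
$E\supseteq K$. It is symmetric, contains $1$, and generates the Zariski dense
subgroup $p^{-1}(\Gamma)$. If $\wt\omega_n$ is the associated walk, then
$p(\wt\omega_n)$ has the law of $\omega_n$. By Theorem~\ref{t_sc} over $E$, it
is enough to show that $p^{-1}(Z)\cap\wt G(E)$ is thin.

This set is covered by the proper closed subset $p^{-1}(V_0)$ and by the images
of the sets $W(E)$, where $W$ runs over the connected components of the
$E$-varieties $V_i\times_G\wt G_E$. Each $W\to V_i$ is finite, \'etale and
surjective. So $W$ is normal and irreducible, and $W\to\wt G_E$ is finite and
surjective. If the latter map had degree one, it would be an isomorphism,
because $\wt G_E$ is normal. Then $W\to G$ would be \'etale, and so would
$\pi_i$, contrary to the hypothesis. Hence every $W\to\wt G_E$ has degree at
least two, as required.
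\end{proof}

\begin{remark}\label{r_constant}
Our constant $C$ depends on $A$ and on the equations defining $Z$. The
discussion following Theorem~1.1 in the arXiv version of \cite{BG} states that
$Z$ enters only through its \emph{complexity}, which records the number of
covers, the degrees of the $\pi_i$, and the degrees and ambient dimension of
the $V_i$. We do not claim this, and it fails in general. Indeed, let
$G=\mathbb G_a^2$ and fix $n$. After a linear change of coordinates, the
finite set $A^n$ lies on a curve $\{(f(t),t)\}$ with $f\in K[t]$. The map
$\pi\colon\mathbb A^2\to G$, $(s,t)\mapsto(s^2+f(t),t)$, is finite and
ramified of degree $2$, and yet $\P(\omega_n\in\pi(K^2))=1$.
\end{remark}

\end{document}
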